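\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the multivariate CLT\\ for bounded decomposable random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fang's central limit theorem for sums of $n$ bounded decomposable random vectors in $\R^d$, in which the error over convex sets is typically of order $d^{1/4}n^{-1/2}$. The constant is explicit. The key observation is that conditioning on three neighboring summands can increase the distance to the Gaussian law only by a controlled amount. One estimate then covers every remainder term. The Gaussian perimeter bound responsible for the factor $d^{1/4}$ is proved along the way, in a few lines. We illustrate the theorem with random colorings of a graph.
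\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are independent copies of a centered random vector in $\R^d$ with identity covariance matrix, and put $W=n^{-1/2}\sum_i X_i$. A theorem of \citet{Be03} states that
\begin{equation}\label{iid}
|\P(W\in A)-\P(Z\in A)|\le C d^{1/4}n^{-1/2}\,\E|X_1|^3
\end{equation}
for every convex set $A$, where $Z$ is standard Gaussian and $C$ is universal. \citet{Fa16} obtained a bound of the same order for bounded summands that are dependent. His assumption is a three-level version of the decomposition of \citet{BKR89}. The purpose of the present paper is to give a simpler proof of his theorem.

The method of \citet{St72} was brought to this problem by \citet{Go91}, who treated independent summands by induction. For bounded dependent summands, \citet{RR96} used a recursive inequality instead and reached the rate $n^{-1/2}\log n$. \citet{FR15} removed the logarithm for bounded Stein couplings, with a factor $d^{7/4}$ in typical cases, and \citet{Fa16} reached $d^{1/4}$ for decomposable sums. Later progress has mostly concerned the independent case. \citet{Ra19} gave a Stein's method proof of \eqref{iid} with explicit constants, and preprints of \citet{Li26} and \citet{Zh26} remove the factor $d^{1/4}$, using independent blocks of summands and resampling. For martingales, \citet{Wu26} has a bound with additional logarithms. We know of no proof of Fang's theorem other than the original one.

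That proof imports four lemmas and divides the error into two remainders. The first is split over two time ranges, and one of the resulting pieces is split into four more. The second remainder is handled by analogy. We keep the outer scheme of smoothing, Gaussian interpolation and recursion, but replace these term-by-term estimates with two statements.
\begin{itemize}
\item Every remainder is an average of third derivatives at a random point $Y$ whose \emph{conditional} law is almost as close to Gaussian as the law of $W$.
\item For \emph{any} $Y$ that is close to Gaussian on convex sets, such an average is small. To see this, we take the expectation over $Y$ before differentiating. What remains is a supremum-norm estimate for the heat semigroup.
\end{itemize}
No solution of Stein's equation and no inequality for Hermite polynomials is needed, and none of the four lemmas is quoted.

Several ingredients are borrowed. Smoothing by a function of the distance, and treating small and large times differently, are due to \citet{Be03}. Signed distances and the convexity of the level sets of the smoothed indicator are used by \citet{Ra19}. The closest relative of our Lemma~\ref{lem:third} is the Gaussian comparison lemma of \citet{Li26}, which serves independent sums. The Taylor expansion over neighborhoods is that of \citet{BKR89}. The perimeter bound is a theorem of \citet{Ba93}; see Remark~\ref{rem:ball} for the origins of the proof given here.

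Section~2 states the theorem, Section~3 applies it to graph colorings, and Section~4 contains the proof. We write $|\cdot|$ for both Euclidean norm and cardinality, $[n]=\{1,\dots,n\}$, and $X_N=\sum_{i\in N}X_i$. The symbol $D^kF(x)[u_1,\dots,u_k]$ stands for $\partial_{u_1}\cdots\partial_{u_k}F(x)$. The vector $Z$ is always standard Gaussian in $\R^d$ and independent of everything else.

\section{Main results}

For a random vector $Y$ in $\R^d$, let
\[
d_c(Y,Z)=\sup_{A}|\P(Y\in A)-\P(Z\in A)|,
\]
where $A$ ranges over the convex Borel subsets of $\R^d$. This quantity depends only on the law of $Y$.

\begin{theorem}\label{thm}
Let $X_1,\dots,X_n$ be centered random vectors in $\R^d$ whose sum $W$ has covariance matrix $I_d$. Assume that for all $i\in[n]$, $j\in N_i$ and $k\in N_{ij}$ there are index sets $\{i\}\subset N_i\subset N_{ij}\subset N_{ijk}\subset[n]$ such that
\begin{align}
W_i&:=W-X_{N_i}&&\text{is independent of }X_i,\label{D1}\\
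W_{ij}&:=W-X_{N_{ij}}&&\text{is independent of }(X_i,X_j),\label{D2}\\
W_{ijk}&:=W-X_{N_{ijk}}&&\text{is independent of }(X_i,X_j,X_k),\label{D3}
\end{align}
and that
\[
|X_i|\le\beta,\qquad |N_i|\le n_1,\qquad |N_{ij}|\le n_2,\qquad |N_{ijk}|\le n_3 .
\]
Then
\begin{equation}\label{main}
d_c(W,Z)\le(2d)^{1/4}\bigl(380\,n\beta^3n_1n_2+2n_3\beta\bigr)
\le 452\,d^{1/4}n\beta^3n_1\Bigl(n_2+\frac{n_3}{d}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
The last bound in \eqref{main} is Theorem~2.1 of \citet{Fa16}, under the same hypotheses, with $452$ in place of his unspecified constant. We have not tried to optimize the constants.
\end{remark}

\begin{remark}\label{rem:cov}
If $\Cov(W)=\Sigma$ is invertible, the theorem applies to the vectors $\Sigma^{-1/2}X_i$, with $\beta$ multiplied by the operator norm of $\Sigma^{-1/2}$.
\end{remark}

\section{An application}

We revisit the example treated by \citet{RR96} and \citet{Fa16}. Take a simple $m$-regular graph with $n$ vertices and $N=nm/2$ edges. Give the vertices independent colors from $\{1,\dots,d\}$, $d\ge2$, where color $r$ has probability $\pi_r>0$. Let the $r$th coordinate of $W$ count the edges whose two endpoints have color $r$. Write $\lambda=\E W$, $\Sigma=\Cov(W)$ and $L=\max_r\{\pi_r^2(1-\pi_r)\}^{-1/2}$.

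\begin{proposition}\label{prop}
For a universal constant $C$,
\[
d_c\bigl(\Sigma^{-1/2}(W-\lambda),Z\bigr)\le Cd^{1/4}m^{3/2}L^3n^{-1/2}.
\]
\end{proposition}

\begin{remark}
\citet{Fa16} has $d^{7/4}$ here. The gain does not come from the new proof of Theorem~\ref{thm}. It comes from bounding $\Sigma^{-1/2}$ in operator norm rather than entrywise, by the matrix inequality that underlies the constant $L$ in \citet{GR96} and \citet{RR96}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop}]
Each edge is adjacent to $2(m-1)$ others, so for $a\in\R^d$,
\[
\frac{\ip{a}{\Sigma a}}{N}=\sum_ra_r^2\pi_r^2+2(m-1)\sum_ra_r^2\pi_r^3-(2m-1)\Bigl(\sum_ra_r\pi_r^2\Bigr)^2 .
\]
By the Cauchy--Schwarz inequality, $(\sum_ra_r\pi_r^2)^2\le\sum_ra_r^2\pi_r^3$. Hence $\Sigma\succeq N\diag(\pi_r^2-\pi_r^3)\succeq NL^{-2}I_d$. The centered contribution of one edge to $W$ has norm at most $\sqrt2$, so Remark~\ref{rem:cov} lets us take $\beta=\sqrt2\,LN^{-1/2}$. Let $N_i$ consist of the edges that meet edge $i$, and put $N_{ij}=N_i\cup N_j$ and $N_{ijk}=N_{ij}\cup N_k$. Then \eqref{D1}--\eqref{D3} hold with $(n_1,n_2,n_3)=(2m,3m,4m)$. Now apply \eqref{main} with $N$ summands.
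\end{proof}

\section{Proof of main theorem}

Put $\Gamma=(2d)^{1/4}$. Let $\F$ be the class of $1$-Lipschitz functions $f:\R^d\to\R$ such that for each $x$ there is a unit vector $u$ with
\begin{equation}\label{slope}
f(x+y)\ge f(x)+\ip{u}{y}\qquad\text{for all }y\in\R^d .
\end{equation}
These functions are convex. The class $\F$ is preserved by adding constants and by the maps $f\mapsto c^{-1}f(c\,\cdot+y)$ with $c>0$.

\begin{lemma}\label{lem:shell}
If $f\in\F$ and $a<b$, then $\P(a<f(Z)\le b)\le\Gamma(b-a)$.
\end{lemma}

\begin{proof}
Let $\psi:\R\to[0,1]$ be smooth and nondecreasing, with $\psi'$ compactly supported, and set $H(t)=\E\psi(f(Z)+t)$. Let $Z'$ be an independent copy of $Z$, and let $\xi$ be a standard normal variable. Applying \eqref{slope} conditionally on $Z$, we get for $\tau\ge0$
\[
\E\psi\bigl(f(\sqrt{1+\tau}\,Z)+t\bigr)=\E\psi\bigl(f(Z+\sqrt\tau Z')+t\bigr)\ge\E H(t+\sqrt\tau\,\xi),
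\]
with equality at $\tau=0$. Compare the right derivatives at $\tau=0$, differentiating the density of $\sqrt{1+\tau}\,Z$ on the left. Since $|Z|^2-d$ has mean $0$ and variance $2d$,
\[
H''(t)\le\E\bigl[\bigl(\psi(f(Z)+t)-\tfrac12\bigr)(|Z|^2-d)\bigr]\le\tfrac12\sqrt{2d}=\tfrac12\Gamma^2 .
\]
Taylor's formula and $H\le 1$ now give $0\le H(t-2/\Gamma)\le1-2H'(t)/\Gamma+1$, that is, $H'\le\Gamma$. Thus $H(-a)-H(-b)\le\Gamma(b-a)$. Let $\psi$ tend pointwise to $\ind_{(0,\infty)}$.
\end{proof}

\begin{remark}\label{rem:ball}
With $4d^{1/4}$ for $\Gamma$, this is the bound of \citet{Ba93} in the form used by \citet{Be03}. Better constants are in \citet{Na03} and \citet{Ra19}. The proof above is a semigroup variant of Nazarov's idea of playing dilation against displacement along the normal. The weight $|Z|^2-d$ is also related to Gaussian perimeter by \citet{NP25}, and the last step is Landau's inequality between derivatives.
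\end{remark}

For a convex set $A\ne\emptyset,\R^d$, consider the signed distance
\[
f(x)=\max_{|u|=1}\,\inf_{a\in A}\ip{u}{x-a}.
\]
The maximum is attained by upper semicontinuity. Clearly $f\le0$ on $A$, and $f\ge0$ off $A$ by the separation theorem. So $f$ is a finite maximum of affine functions with unit gradient. Hence $f\in\F$ and $\{f<0\}\subset A\subset\{f\le0\}$. Since $\P(f(Z)=0)=0$ and $\{f<0\}=\bigcup_{t>0}\{f+t\le0\}$, it follows that
\begin{equation}\label{dcF}
d_c(Y,Z)=\sup_{f\in\F}|\P(f(Y)\le0)-\P(f(Z)\le0)| .
\end{equation}

Fix $\eps>0$. For $f\in\F$ and $A=\{f\le0\}$, define
\[
h_f(x)=\bigl(1-\eps^{-2}\dist(x,A)^2\bigr)_+^2,
\]
with $h_f=0$ if $A$ is empty. The sets $\{h_f>t\}$ are convex. Because $f\le\dist(\cdot,A)$, we have $\ind\{f\le0\}\le h_f\le\ind\{f\le\eps\}$.

Let $p(x)$ be the point of $A$ nearest to $x$. We use the standard fact that $x\mapsto x-p(x)$ is $1$-Lipschitz and is the gradient of $\frac12\dist(\cdot,A)^2$ \citep{Mo65}. It gives $\nabla h_f(x)=-4\eps^{-1}(1-|v|^2)_+v$ with $v=(x-p(x))/\eps$. The map $v\mapsto(1-|v|^2)_+v$ is $2$-Lipschitz, as its Jacobian in the unit ball has eigenvalues $1-|v|^2$ and $1-3|v|^2$. Also $\nabla h_f$ vanishes outside $S=\{0<f\le\eps\}$. Therefore
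\begin{equation}\label{lip}
|\nabla h_f(x)-\nabla h_f(x')|\le8\eps^{-2}|x-x'|\,\bigl(\ind_S(x)+\ind_S(x')\bigr).
\end{equation}

\begin{lemma}\label{lem:stable}
For random vectors $Y$ and $Y'$ in $\R^d$,
\begin{align}
d_c(Y,Z)&\le d_c(Y',Z)+\Gamma r\qquad\text{if }|Y-Y'|\le r\text{ almost surely},\label{stable}\\
d_c(Y,Z)&\le\sup_{f\in\F}|\E h_f(Y)-\E h_f(Z)|+\Gamma\eps.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
The probability $\P(f(Y)\le0)$ lies between $\P(f(Y')\le-r)$ and $\P(f(Y')\le r)$. It also lies between $\E h_{f+\eps}(Y)$ and $\E h_f(Y)$. In each case, replace the random vector in the two bounds by $Z$, at the cost of the first term on the right of \eqref{stable} or \eqref{smooth}. By Lemma~\ref{lem:shell}, the resulting bounds are within $\Gamma r$, respectively $\Gamma\eps$, of $\P(f(Z)\le0)$. Conclude by \eqref{dcF}.
\end{proof}

For a bounded measurable function $F$ and $s>0$, let $P_sF(y)=\E F(y+sZ)$. Differentiating the Gaussian density gives
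\begin{equation}\label{ibp}
\partial_uP_sF(y)=s^{-1}\E[\ip{u}{Z}F(y+sZ)],
\end{equation}
so $\|\partial_uP_sF\|_\infty\le s^{-1}\|F\|_\infty$ for unit $u$. Write $\|D^3F\|$ for the supremum of $|D^3F(y)[u_1,u_2,u_3]|$ over all $y$ and all unit vectors $u_1,u_2,u_3$. Then
\begin{equation}\label{heat}
\|D^3P_sF\|\le6s^{-3}\|F\|_\infty,\qquad\text{and}\qquad
\|D^3P_sF\|\le\Lambda s^{-1}\ \text{ if $\nabla F$ is $\Lambda$-Lipschitz}.
\end{equation}
For the first inequality, write $P_s=(P_{s/\sqrt3})^3$ and put one derivative on each factor. For the second, apply the first-order bound to the difference quotients of $\partial_{u_3}F$ in the direction $u_2$, which are bounded by $\Lambda$.

The next lemma is the one estimate that we need for the remainder terms.

\begin{lemma}\label{lem:third}
Let $h=h_f$ with $f\in\F$, let $0<s<1$ and $c=\sqrt{1-s^2}$, and put $G(w)=P_sh(cw)$. If $d_c(Y,Z)\le K$, then for all unit vectors $u_1,u_2,u_3$,
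\[
\bigl|\E D^3G(Y)[u_1,u_2,u_3]\bigr|\le\frac{c^2}{s}\,M(s),\qquad
M(s):=\min\Bigl\{\frac{6K}{s^2}+6s,\ \frac{16(2K+\Gamma\eps)}{\eps^2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $F_Y(y)=\E h(cY+y)$. Since $\E G(Y+w)=P_sF_Y(cw)$, the left-hand side is at most $c^3\|D^3P_sF_Y\|$.

The function $h=\int_0^1\ind\{h>t\}\,dt$ is an average of indicators of convex sets, so $\|F_Y-F_Z\|_\infty\le K$. Moreover $P_sF_Z=P_1h$. The first part of \eqref{heat} gives
\[
\|D^3P_sF_Y\|\le\|D^3P_s(F_Y-F_Z)\|+\|D^3P_1h\|\le6Ks^{-3}+6 .
\]

The set $S$ is the difference of two nested convex sets. By Lemma~\ref{lem:shell} applied to $c^{-1}f(c\,\cdot+y)$, we have $\P(cY+y\in S)\le2K+\Gamma\eps/c$ for every $y$. So \eqref{lip} shows that $\nabla F_Y$ is Lipschitz with constant $16\eps^{-2}(2K+\Gamma\eps/c)$. The second part of \eqref{heat} gives the other term in the minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
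Set
\[
\kappa=d_c(W,Z),\qquad K=\kappa+2\Gamma n_3\beta,\qquad\delta=n\beta^3n_1n_2 .
\]
By \eqref{D1}, $\sum_i\sum_{j\in N_i}\E X_iX_j^{\mathsf T}=\E WW^{\mathsf T}=I_d$. Taking traces gives $d\le nn_1\beta^2$. This shows that $\delta>0$ and proves the second inequality in \eqref{main}.

Let $h$, $s$, $c$ and $G$ be as in Lemma~\ref{lem:third}. The function $\varphi(s)=\E h(cW+sZ)$ is continuous on $[0,1]$, with $\varphi(0)=\E h(W)$ and $\varphi(1)=\E h(Z)$. For $0<s<1$, applying \eqref{ibp} to the partial derivatives of $h$ gives
\begin{equation}\label{interp}
\varphi'(s)=\E\bigl\langle Z-\tfrac sc W,\nabla h(cW+sZ)\bigr\rangle
=\frac{s}{c^2}\,\E\bigl[\Delta G(W)-\ip{W}{\nabla G(W)}\bigr].
\end{equation}

Let $X'=(X_i')_{i\in[n]}$ be a copy of $X=(X_i)_{i\in[n]}$, and let $U,V$ be uniform on $[0,1]$, with $X,X',U,V$ independent. By the covariance identity above, and because $\E\ip{X_i}{\nabla G(W_i)}=0$,
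\begin{align*}
\E\Delta G(W)&=\sum_i\sum_{j\in N_i}\E D^2G(W)[X_i',X_j'],\\
\E\ip{W}{\nabla G(W)}&=\sum_i\sum_{j\in N_i}\E D^2G(W-UX_{N_i})[X_i,X_j].
\end{align*}
If the argument of $D^2G$ is changed to $W_{ij}$, the two $(i,j)$ terms become equal, by \eqref{D2}. So the last expectation in \eqref{interp} is a signed sum of at most $2nn_1$ terms of the form
\begin{equation}\label{rem}
\E\bigl(D^2G(W_{ij}+T)-D^2G(W_{ij})\bigr)[\tilde X_i,\tilde X_j]
=\sum_{k\in N_{ij}}\E\,a_kD^3G(Y)[\tilde X_i,\tilde X_j,X_k].
\end{equation}
Here $T=\sum_{l\in N_{ij}}a_lX_l$ and $Y=W_{ij}+VT$. For terms from the first sum, $\tilde X=X'$ and $a_l=1$. For terms from the second, $\tilde X=X$ and $a_l=1-U\ind\{l\in N_i\}$.

Fix $k$ and condition on $(X_i,X_j,X_k,X',U,V)$. This fixes $a_k$ and the three directions in \eqref{rem}. By \eqref{D3}, it leaves the law of $W_{ijk}$ unchanged. Both $Y-W_{ijk}$ and $W-W_{ijk}$ are combinations of the $X_l$, $l\in N_{ijk}$, with coefficients in $[0,1]$, so both have norm at most $n_3\beta$. Apply \eqref{stable} first under the conditional law and then under the unconditional one. Almost surely, the conditional law of $Y$ is at $d_c$-distance at most
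\[
d_c(W_{ijk},Z)+\Gamma n_3\beta\le\kappa+2\Gamma n_3\beta=K
\]
from the law of $Z$. Thus Lemma~\ref{lem:third} applies conditionally, and each summand in \eqref{rem} is at most $\beta^3c^2s^{-1}M(s)$ in absolute value. There are at most $2nn_1n_2$ summands in all, so $|\varphi'(s)|\le2\delta M(s)$.

Use the second bound in $M(s)$ for $s\le\eps$ and the first for $s>\eps$. Since $\Gamma\ge1$,
\[
\int_0^1M(s)\,ds\le\frac{16(2K+\Gamma\eps)}{\eps}+\frac{6K}{\eps}+3\le\frac{38K}{\eps}+19\Gamma .
\]
This holds for every $f\in\F$, so \eqref{smooth} yields
\[
\kappa\le\Gamma\eps+38\Gamma\delta+\frac{76\delta}{\eps}\,(\kappa+2\Gamma n_3\beta).
\]
With $\eps=152\delta$, this reads $\kappa\le190\Gamma\delta+\kappa/2+\Gamma n_3\beta$, which is the first inequality in \eqref{main}.
\end{proof}

\end{document}
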